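\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\Sh{\mathcal{S}_h}
\newcommand\Ih{\mathcal{I}_h}
\newcommand\F{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of strong convergence for DNLS]{A short proof of strong Sobolev convergence for the discrete nonlinear Schrödinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chauleur's theorem on the continuum limit in $H^s$ of the discrete nonlinear Schrödinger equation in dimensions one and two. The only a priori information used on the discrete solution is the conservation of its mass. For finite energy data in $H^\delta$, the error bound improves to $h^{\min(2,(\delta-s)/2)}e^{Bt}$. We show that the order cannot exceed two, a restriction missing from the original statement. Independently, we recover the polynomial bound on discrete Sobolev norms, with a smaller exponent, from a single energy identity.
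\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the discrete nonlinear Schrödinger equation
\begin{equation}\label{DNLS}\tag{DNLS}
i\partial_t u+\Delta_h u=F(u),\qquad F(z)=\lambda|z|^{p-1}z,
\end{equation}
for $u:\R\times h\Z^d\to\C$, where the stepsize satisfies $0<h\le 1$ and
\[ \Delta_h u(a)=h^{-2}\sum_{j=1}^d\big(u(a+he_j)+u(a-he_j)-2u(a)\big). \]
Its formal limit as $h\to0$ is the equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t\psi+\Delta\psi=F(\psi)\qquad\text{on }\R\times\R^d.
\end{equation}

Weak convergence in this limit goes back to Kirkpatrick, Lenzmann and Staffilani \cite{KLS}. Hong and Yang \cite{HY} obtained a rate in $L^2$ by comparing the two Duhamel formulas. Their Gronwall argument rests on a time-averaged $L^\infty$ bound for the discrete solution, which comes from lattice Strichartz estimates \cite{HYs}.

Convergence in arbitrary Sobolev norms is due to Chauleur \cite{Ch}. His proof combines a bilinear aliasing estimate for the Shannon interpolation with polynomial bounds, uniform in $h$, on discrete Sobolev norms. Bernier \cite{Be} had proved such bounds for the cubic equation on $h\Z$. In \cite{Ch} they come from two families of modified energies, built on high time derivatives as in Planchon, Tzvetkov and Visciglia \cite{PTV}. More recently, Choi \cite{Choi} obtained errors growing polynomially in time for the cubic equation on the circle, by means of modified energies and the integrability of the limit equation.

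We show that the convergence theorem needs no modified energy, no lattice dispersion and no bilinear aliasing estimate. The idea is to stop at the first time $T_h$ when the error reaches a fixed size in $L^\infty$. Before $T_h$, the $L^\infty$ norm of the discrete solution is controlled by that of $\psi$, so tame product estimates and Gronwall's lemma give an error $h^\gamma e^{Bt}$. This very bound forces $h^{-1}\lesssim e^{B'T_h}$. After $T_h$, every negative power of $h$ is therefore absorbed by an exponential in time, and the trivial inequality $\|u\|_{H^s}\lesssim h^{-s}\|u\|_{L^2}$ finishes the proof.

We keep the Duhamel comparison of \cite{HY,Ch}, and we use the time-averaged $L^\infty$ norm as in \cite{HY}, but only for the continuous solution. Bootstrap arguments in $L^\infty$ and inverse inequalities are standard in numerical analysis on a fixed time interval (see for example \cite{BW}). What we add is that here they give an estimate for all $t$ and $h$, which makes a growth theorem unnecessary. As in \cite{Ch}, the parameters are
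\begin{equation}\label{param}
\lambda=1,\quad d\in\{1,2\},\quad p\ge3\text{ odd},\qquad\text{or}\qquad \lambda=-1,\quad d=1,\quad p=3.
\end{equation}

Section \ref{sec:results} fixes the notation and states the results. Section \ref{sec:shannon} contains two linear lemmas. Section \ref{sec:growth} gives a short proof of the growth theorem, which is not used afterwards. Convergence is proved in Section \ref{sec:conv}, which can be read directly after Section \ref{sec:shannon}. The standard inequalities we use are stated in Appendix \ref{sec:app}.

\section{Functional setting and main results}\label{sec:results}

\subsection{Discrete Lebesgue spaces and Fourier transform}
Let $L^q_h$ be the Lebesgue space on $h\Z^d$ for the measure giving mass $h^d$ to each point. We write $\F f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\T_h^d=[-\pi/h,\pi/h]^d$. The \emph{discrete Fourier transform} and the \emph{Shannon interpolation} of $g\in L^2_h$ are
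\[ \widehat g(\xi)=h^d\sum_{a\in h\Z^d}g(a)e^{-ia\cdot\xi},\qquad \Sh g=\F^{-1}\big(\mathbf 1_{\T_h^d}\,\widehat g\big). \]
The \emph{pointwise projection} $\Pi_hf$ of a continuous function $f$ is its restriction to $h\Z^d$. By the Plancherel and inversion formulas, $\Sh$ is an isometry from $L^2_h$ into $L^2(\R^d)$ and $\Pi_h\Sh g=g$.

The formula defining $\Delta_h$ also makes sense on $\R^d$. In both settings $-\Delta_h$ has symbol
\[ \omega_h(\xi)=\frac4{h^2}\sum_{j=1}^d\sin^2\Big(\frac{h\xi_j}2\Big), \]
so that $\Sh\Delta_h=\Delta_h\Sh$. Spaces without the index $h$ are taken over $\R^d$. No constant, explicit or implied by $\lesssim$, depends on $h$ or on time.

\subsection{Discrete Sobolev spaces}
We set $\|g\|_{H^\sigma_h}=\|\Sh g\|_{H^\sigma}$. Since $\frac4{\pi^2}|\xi|^2\le\omega_h(\xi)\le|\xi|^2$ on $\T_h^d$, this norm is equivalent to the one in \cite{Ch}, uniformly in $h$. In the same way, with $D_jg(a)=(g(a+he_j)-g(a))/h$ and $m\in\N^*$,
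\begin{equation}\label{equiv}
\|g\|_{H^m_h}\simeq\|g\|_{L^2_h}+\sum_{j=1}^d\|D_j^mg\|_{L^2_h}.
\end{equation}

\subsection{Main results}
Equation \eqref{DNLS} is an ordinary differential equation in $L^2_h$. It conserves the mass $\|u\|_{L^2_h}^2$, so its solutions are global. Our first statement contains \cite[Theorem 1]{Ch}, where the exponent is $2(m-1)+\eps$.

\begin{theorem}\label{thm:growth}
Assume \eqref{param}, and let $m\in\N^*$ and $\eps>0$. The solution of \eqref{DNLS} with $u(0)=u_0$ satisfies
\[ \|u(t)\|_{H^m_h}\le C(1+t)^{\frac32(m-1)+\eps}\qquad\text{for all }t\ge0, \]
where $C$ depends only on $p$, $m$, $\eps$ and an upper bound for $\|u_0\|_{H^m_h}$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:conv}
Assume \eqref{param}, let $\delta>d/2$ and $0\le s<\delta-d/2$, and set
\[ \gamma=\min\Big(2,\frac{\delta-s}2\Big). \]
Let $\psi\in\mathcal C(\R;H^{\max(\delta,1)})$ solve \eqref{NLS} with $\psi(0)=\psi_0$, and let $u$ solve \eqref{DNLS} with $u(0)=\Pi_h\psi_0$. Then
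\begin{equation}\label{main}
\|\Sh u(t)-\psi(t)\|_{H^s}\le Ch^\gamma\big(1+\|\psi_0\|_{H^\delta}\big)e^{Bt}\qquad\text{for all }t\ge0,
\end{equation}
where $C=C(d,p,s,\delta)$, and $B$ depends in addition on an upper bound for $\|\psi_0\|_{H^{\max(\delta,1)}}$.
\end{theorem}

The cap at order two cannot be removed.

\begin{proposition}\label{prop:sat}
In the setting of Theorem \ref{thm:conv}, if $\delta>4$ and $\psi_0\ne0$, then
\[ \liminf_{h\to0}\ h^{-2}\sup_{0\le t\le1}\|\Sh u(t)-\psi(t)\|_{L^2}>0. \]
\end{proposition}

For the same $\delta$ and $s$, and for $m=\lceil\delta\rceil$, $\alpha>m+d/2$ and $\psi_0\in H^\alpha$, the bound stated in \cite[Theorem 2]{Ch} is
\begin{equation}\label{orig}
\|\Sh u(t)-\psi(t)\|_{H^s}\le Ch^{\rho}\big(1+\|\psi_0\|_{H^\alpha}\big)^pe^{Bt^\kappa},
\end{equation}
with $\rho=\frac{\delta-s}2-\frac d4$ and $\kappa=2(p-1)(m-1)+1+\eps$. The statements compare as follows.
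\begin{itemize}
\item If $\rho\le2$, then \eqref{main} implies \eqref{orig}, with the same dependence of the constants. Indeed $\gamma\ge\rho$, $\alpha\ge\max(\delta,1)$ and $Bt\le1+B^\kappa t^\kappa$.
\item If $\rho>2$, then \eqref{orig} is false for every nonzero datum by Proposition \ref{prop:sat}, and \eqref{main} gives the exact order $h^2$. The proof of \cite[Proposition 9]{Ch} uses $|\xi|^4\lesssim h^{\beta-2}\langle\xi\rangle^{2\beta}$ for $|\xi|\le\pi h^{-1/2}$, which requires $\beta\le2$. Thus we prove \eqref{orig} for all the exponents for which it is true.
\item The exponent $\gamma$ also appears in \cite{Choi}, where it is shown to be generically optimal for the cubic equation on the circle with cell-averaged data.
\end{itemize}

\section{Shannon interpolation}\label{sec:shannon}

In this section $d\ge1$ is arbitrary, $\delta>d/2$ and $0\le s\le\delta$. We write $\Ih=\Sh\Pi_h$.

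\subsection{Interpolation error}
The first lemma is the whole-space form of the classical error bound for trigonometric interpolation (see \cite{Pa}). Because it includes the endpoint $s=\delta$, it can replace the bilinear estimate of \cite{Ch}.

\begin{lemma}\label{lem:interp}
For $f\in H^\delta$ we have $\|\Ih f-f\|_{H^s}\lesssim h^{\delta-s}\|f\|_{H^\delta}$. In particular $\Ih$ is bounded on $H^\delta$, uniformly in $h$.
\end{lemma}

\begin{proof}
For $\xi\in\T_h^d$ and $k\in\Z^d$, put $\xi^k=\xi+2\pi k/h$. As $\F f\in L^1$, Fourier inversion at the lattice points gives $\widehat{\Pi_hf}(\xi)=\sum_k\F f(\xi^k)$. We have $|\xi^k|\gtrsim|k|/h$ and $\sum_{k\neq0}|k|^{-2\delta}<\infty$. By the Cauchy--Schwarz inequality, on $\T_h^d$,
\[ |\F(\Ih f-f)(\xi)|^2=\Big|\sum_{k\ne0}\F f(\xi^k)\Big|^2\lesssim h^{2\delta}\sum_{k\ne0}\langle\xi^k\rangle^{2\delta}|\F f(\xi^k)|^2. \]
Multiplying by $\langle\xi\rangle^{2s}\lesssim h^{-2s}$ and integrating bounds the contribution of $\T_h^d$. Outside $\T_h^d$, we use $\F(\Ih f-f)=-\F f$ and $\langle\xi\rangle^s\le h^{\delta-s}\langle\xi\rangle^\delta$.
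\end{proof}

\subsection{Error on the linear flow}

\begin{lemma}\label{lem:flow}
Let $E_h(t)=e^{it\Delta_h}\Ih-e^{it\Delta}$ and $\gamma=\min(2,\frac{\delta-s}2)$. For $t\ge0$ and $f\in H^\delta$,
\[ \|E_h(t)f\|_{H^s}\lesssim(1+t)h^\gamma\|f\|_{H^\delta}. \]
\end{lemma}

\begin{proof}
Write $E_h(t)=e^{it\Delta_h}(\Ih-1)+(e^{it\Delta_h}-e^{it\Delta})$. Lemma \ref{lem:interp} handles the first term. For the second, Taylor's formula gives $|\omega_h(\xi)-|\xi|^2|\le h^2|\xi|^4$ on $\R^d$. As $0\le\gamma\le2$,
\[ \big|e^{-it\omega_h(\xi)}-e^{-it|\xi|^2}\big|\le\min\big(2,th^2|\xi|^4\big)\le2(1+t)\big(h|\xi|^2\big)^\gamma. \]
This suffices, since $s+2\gamma\le\delta$.
\end{proof}

\section{Growth of discrete Sobolev norms}\label{sec:growth}

We prove Theorem \ref{thm:growth}. The scheme is that of \cite{PTV,Ch}: the derivative of a modified energy is estimated by a Strichartz inequality and by interpolation with $H^1$ (see also \cite{OV} for modified energies at the $H^2$ level). The simplification lies in the choice of the energy. We take that of the linearized equation, evaluated at a spatial difference of order $m-1$ of $u$. It involves no time derivative and does not depend on the parity of $m$.

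Equation \eqref{DNLS} conserves $\frac12\sum_j\|D_ju\|_{L^2_h}^2+\frac\lambda{p+1}\|u\|_{L^{p+1}_h}^{p+1}$. Together with the mass and \eqref{sob}, this gives $\sup_t\|u(t)\|_{H^1_h}\lesssim1$. In the focusing case one uses $\|u\|_{L^4_h}^4\lesssim\|u\|_{H^{1/3}_h}^4\le\|u\|_{L^2_h}^{8/3}\|u\|_{H^1_h}^{4/3}$. This settles $m=1$, and we now assume $m\ge2$.

\subsection{The linearized energy}
Fix a direction $j$, write $D=D_j$, and let $\Theta=1+hD$ be the shift by $he_j$. On $\C=\R^2$, the map $F$ is the gradient of $\lambda|z|^{p+1}/(p+1)$. Its real differential $F'(u)$ is therefore symmetric for the scalar product $(f,g)=\Re\, h^d\sum_af(a)\overline{g(a)}$. Set
\[ v=D^{m-1}u,\qquad r=D^{m-1}F(u)-F'(u)v,\qquad \mathcal E=(-\Delta_hv,v)+(F'(u)v,v). \]
Then $i\partial_tv+\Delta_hv=F'(u)v+r$. Taking the scalar product with $\partial_tv$, we find
\[ \frac{\dd\mathcal E}{\dd t}=\big(\partial_t[F'(u)]\,v,v\big)-2(r,\partial_tv). \]
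Hölder's inequality and one summation by parts give
\begin{equation}\label{dE}
\Big|\frac{\dd\mathcal E}{\dd t}\Big|\lesssim\|u\|_{L^\infty_h}^{p-2}\|\partial_tu\|_{L^2_h}\|v\|_{L^4_h}^2+\|Dr\|_{L^2_h}\|\partial_tu\|_{H^{m-2}_h}.
\end{equation}

\begin{lemma}\label{lem:leibniz}
Write $F(u)=\lambda u_1\cdots u_p$ with $u_\ell\in\{u,\overline u\}$. Then $Dr$ is a finite linear combination, with coefficients independent of $h$, of products
\begin{equation}\label{good}
\prod_{\ell=1}^p\Theta^{n_\ell}D^{k_\ell}u_\ell,\qquad k_1+\dots+k_p=m,\quad\text{at least two }k_\ell\text{ nonzero}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $D^{m-1}F(u)$ with the rule $D(fg)=(Df)g+(\Theta f)Dg$. The terms in which at least two factors are differentiated become sums of products \eqref{good} after one more application of $D$.

With $P_\ell=u_1\cdots u_{\ell-1}$ and $Q_\ell=u_{\ell+1}\cdots u_p$, the other terms add up to $\lambda\sum_\ell(\Theta^{m-1}P_\ell)(D^{m-1}u_\ell)Q_\ell$. The same sum without the shifts is $F'(u)v$. Since
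\[ (\Theta^{m-1}-1)P_\ell=h(1+\Theta+\dots+\Theta^{m-2})DP_\ell, \]
the difference of the two sums is $h$ times a combination of products \eqref{good}. Finally, $hD=\Theta-1$ preserves such combinations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
Fix an integer $T\ge1$ and define $N\ge1$ by
\[ N^{m-1}=1+\sup_{0\le t\le T}\|u(t)\|_{H^m_h}. \]
An exponent $b+$ means that the bound holds with exponent $b+\eps$ for every $\eps>0$, with a constant independent of $h$ and $T$. Interpolation with the $H^1_h$ bound and \eqref{sob} give, on $[0,T]$,
\begin{equation}\label{b1}
\|u\|_{H^\sigma_h}\lesssim N^{\sigma-1}\quad(1\le\sigma\le m),\qquad\|D^ku\|_{L^\infty_h}\lesssim N^{k+}\quad(0\le k\le m-2).
\end{equation}
Likewise $\|\Sh u\|_{L^\infty}\lesssim N^{0+}$. Since $\Sh F(u)=\Ih F(\Sh u)$, Lemma \ref{lem:interp}, inequality \eqref{moser} and equation \eqref{DNLS} yield
\begin{equation}\label{b2}
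\|F(u)\|_{H^\sigma_h}\lesssim N^{\sigma-1+}\quad(1<\sigma\le m),\qquad\|\partial_tu\|_{H^k_h}\lesssim N^{k+1+}\quad(0\le k\le m-2).
\end{equation}
Apply Lemma \ref{lem:str} and Minkowski's inequality to the Duhamel formula for $D^ku$ on each interval $[n,n+1]\subset[0,T]$. Using \eqref{b1} and \eqref{b2} with $\sigma$ slightly above $k+\frac16$, and summing the squares over $n$, we obtain
\begin{equation}\label{b3}
\|D^ku\|_{L^2([0,T];L^4_h)}\lesssim T^{1/2}N^{k-\frac56+}\qquad(1\le k\le m-1).
\end{equation}

In a product \eqref{good}, we estimate two differentiated factors by \eqref{b3}. The other factors have order at most $m-2$, and we estimate them in $L^\infty_h$ by \eqref{b1}. This gives $\int_0^T\|Dr\|_{L^2_h}\dd t\lesssim TN^{m-\frac53+}$. By \eqref{dE},
\[ \int_0^T\Big|\frac{\dd\mathcal E}{\dd t}\Big|\dd t\lesssim N^{1+}\cdot TN^{2(m-1)-\frac53+}+TN^{m-\frac53+}\cdot N^{m-1+}\lesssim TN^{2m-\frac83+}. \]
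Moreover $|\mathcal E(0)|\lesssim1$, $|(F'(u)v,v)|\lesssim N^{2m-4+}$ and $\|D^mu\|_{L^2_h}^2\le(-\Delta_hv,v)$. Summing over the directions $j$ and using \eqref{equiv}, we get $N^{2m-2}\lesssim TN^{2m-\frac83+}$. Hence $N\lesssim T^{\frac32+}$, which is the claim. \qed

\section{Convergence in Sobolev spaces}\label{sec:conv}

We turn to Theorem \ref{thm:conv}. Put $U=\Sh u$ and $w=U-\psi$. Since $U=u$ on the lattice, $\Sh F(u)=\Ih F(U)$. Therefore
\begin{equation}\label{duhamel}
U(t)=e^{it\Delta_h}\Ih\psi_0-i\int_0^te^{i(t-\tau)\Delta_h}\Ih F(U(\tau))\,\dd\tau .
\end{equation}
Both $U$ and $\psi$ are continuous in time with values in $H^\delta\subset L^\infty$. Set
\[ R=1+\|\psi_0\|_{H^\delta},\qquad M(t)=R+\|\psi(t)\|_{L^\infty},\qquad\Lambda(t)=\int_0^tM^{p-1}\dd\tau, \]
and define the exit time
\[ T_h=\inf\{t\ge0:\ \|w(t)\|_{L^\infty}\ge R\}\in[0,\infty]. \]
Then $\|U(t)\|_{L^\infty}\le M(t)$ for $0\le t<T_h$. We use this bound only under time integrals, so the case $T_h=0$ needs no separate treatment.

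Below, $C$ depends only on $(d,p,s,\delta)$, and we write
\[ X\preceq Y\qquad\text{for}\qquad X(t)\le Ce^{C\Lambda(t)}\,Y(t). \]
The function $\Lambda$ is increasing and $\Lambda(t)\ge t$. Hence factors $1+t$ and $\Lambda(t)$ are absorbed by this notation. In particular, if $y\preceq Y$ with $Y$ constant, then $(1+t)\int_0^tM^{p-1}y\,\dd\tau\preceq Y$.

\subsection{Propagation of regularity}\label{ss:reg}
By \eqref{duhamel}, Lemma \ref{lem:interp} and \eqref{moser}, for $t\le T_h$,
\[ \|U(t)\|_{H^\delta}\le CR+C\int_0^tM^{p-1}\|U\|_{H^\delta}\dd\tau. \]
The function $\psi$ satisfies the same inequality for all $t\ge0$. Gronwall's lemma gives
\begin{equation}\label{reg}
\|U\|_{H^\delta}\preceq R\quad\text{for }t\le T_h,\qquad\qquad\|\psi\|_{H^\delta}\preceq R\quad\text{for all }t\ge0.
\end{equation}

\subsection{Before the exit time}
Let $t\le T_h$. Subtracting the Duhamel formula for $\psi$ from \eqref{duhamel}, we get
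\[ w(t)=E_h(t)\psi_0-i\int_0^tE_h(t-\tau)F(U)\,\dd\tau-i\int_0^te^{i(t-\tau)\Delta}\big(F(U)-F(\psi)\big)\dd\tau. \]
By Lemma \ref{lem:flow}, \eqref{moser} and \eqref{reg}, the $H^s$ norm of the first two terms is at most
\[ C(1+t)h^\gamma\Big(R+\int_0^tM^{p-1}\|U\|_{H^\delta}\dd\tau\Big)\preceq h^\gamma R. \]
Thus, for $\sigma\in\{0,s\}$,
\begin{equation}\label{err}
\|w(t)\|_{H^\sigma}\le Ce^{C\Lambda(t)}h^\gamma R+\int_0^t\|F(U)-F(\psi)\|_{H^\sigma}\dd\tau.
\end{equation}
As $p$ is odd, $F(U)-F(\psi)=G_1w+G_2\overline w$, where $G_1$ and $G_2$ are homogeneous polynomials of degree $p-1$ in $U,\overline U,\psi,\overline\psi$. Before $T_h$, by \eqref{moser} and \eqref{reg},
\[ \|G_j\|_{L^\infty}\le CM^{p-1},\qquad\|G_j\|_{H^\delta}\preceq M^{p-2}R\le M^{p-1}. \]

For $\sigma=0$, the integrand in \eqref{err} is at most $CM^{p-1}\|w\|_{L^2}$, so Gronwall's lemma gives $\|w\|_{L^2}\preceq h^\gamma R$. For $\sigma=s$, inequality \eqref{tame} then bounds the integrand by
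\[ CM^{p-1}\|w\|_{H^s}+CM^{p-1}e^{C\Lambda}h^\gamma R. \]
The integral of the last term is $\preceq h^\gamma R$. Applying Gronwall's lemma again,
\begin{equation}\label{before}
\|w\|_{H^s}\preceq h^\gamma R\qquad\text{for }t\le T_h.
\end{equation}

\subsection{After the exit time}\label{ss:after}
Suppose that $T_h<\infty$, and let $\theta=1-\frac d{2\delta}>0$. By continuity, \eqref{GN}, \eqref{reg} and \eqref{before},
\[ R\le\|w(T_h)\|_{L^\infty}\le C\|w(T_h)\|_{L^2}^\theta\|w(T_h)\|_{H^\delta}^{1-\theta}\le Ce^{C\Lambda(T_h)}h^{\theta\gamma}R. \]
Since $\theta\gamma>0$ and $\Lambda$ is increasing, this implies
\begin{equation}\label{late}
h^{-1}\preceq1\qquad\text{for }t\ge T_h.
\end{equation}
Now $\F U$ is supported in $\T_h^d$ and the discrete mass is conserved, so
\[ \|U(t)\|_{H^s}\le Ch^{-s}\|U(t)\|_{L^2}=Ch^{-s}\|\Ih\psi_0\|_{L^2}\le Ch^{-s}R. \]
With \eqref{reg} for $\psi$ and then \eqref{late}, we conclude that
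\begin{equation}\label{after}
\|w\|_{H^s}\preceq h^{-s}R=h^{-(s+\gamma)}h^\gamma R\preceq h^\gamma R\qquad\text{for }t\ge T_h.
\end{equation}

\subsection{End of the proof of Theorem \ref{thm:conv}}
By \eqref{before} and \eqref{after}, $\|w(t)\|_{H^s}\le Ch^\gamma Re^{C\Lambda(t)}$ for all $t\ge0$. It remains to check that $\Lambda(t)\le1+Bt$, which concerns \eqref{NLS} alone. Recall that $\sup_t\|\psi(t)\|_{H^1}\le A$, where $A$ depends only on $p$ and a bound for $\|\psi_0\|_{H^1}$.

If $d=1$, then $\|\psi(t)\|_{L^\infty}\le CA$. If $d=2$, the Hölder and Sobolev inequalities give
\[ \|F(\psi)\|_{W^{1,4/3}}\le C\|\psi\|_{L^{4(p-1)}}^{p-1}\|\psi\|_{H^1}\le CA^p. \]
We apply \eqref{strichartz} with the pairs $(p,\frac{2p}{p-2})$ and $(4,4)$. Since $W^{1,\frac{2p}{p-2}}(\R^2)\subset L^\infty$, we get $\|\psi\|_{L^p([n,n+1];L^\infty)}\le C(A+A^p)$ for every $n\in\N$.

In both cases $\int_0^tM^p\dd\tau\le B_0(1+t)$ for some $B_0=B_0(p,A,R)>0$. As $M^{p-1}\le B_0^{p-1}+M^p/B_0$, it follows that $\Lambda(t)\le1+(1+B_0^{p-1})t$. \qed

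\medskip
Sections \ref{ss:reg}--\ref{ss:after} are valid in every dimension. As a result, Theorem \ref{thm:conv} also holds for $d=p=3$ and $\lambda=1$, a case not covered in \cite{Ch}. In the last step one uses $\|F(\psi)\|_{W^{1,6/5}}\le C\|\psi\|_{L^6}^2\|\psi\|_{H^1}$, the pairs $(3,\frac{18}5)$ and $(2,6)$, and the embedding $W^{1,18/5}(\R^3)\subset L^\infty$.

\subsection{Proof of Proposition \ref{prop:sat}}
Suppose that $\sup_{[0,1]}\|w\|_{L^2}=o(h^2)$ along a sequence $h\to0$. By \eqref{late}, $T_h>1$ for small $h$. By \eqref{reg}, $U$ is then bounded in $H^\delta$ on $[0,1]$, uniformly in $h$. The equations for $U$ and $\psi$ give
\[ (\Delta-\Delta_h)\psi=(i\partial_t+\Delta_h)w-(\Ih-1)F(U)-\big(F(U)-F(\psi)\big). \]
Each term on the right is $o(h^2)$ in the sense of distributions on $(0,1)\times\R^d$. For the first, move the operator onto the test function. The second is $O(h^\delta)$ in $L^2$ by Lemma \ref{lem:interp}, and the third is $O(\|w\|_{L^2})$ in $L^2$.

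On the other hand, $h^{-2}(\Delta_h-\Delta)\psi\to\frac1{12}\sum_j\partial_j^4\psi$. Hence $\big(\sum_j\xi_j^4\big)\F\psi(t)=0$ for $0<t<1$. So $\psi$ vanishes on $(0,1)$, and $\psi_0=0$ by continuity, a contradiction. \qed

\appendix

\section{Standard estimates}\label{sec:app}

\subsection{Continuous inequalities}
Let $J=(1-\Delta)^{1/2}$, $\sigma\ge0$, and $2\le a,b\le\infty$ with $\frac1a+\frac1b=\frac12$. The Kato--Ponce product inequality \cite[Theorem 1]{GO}, which is trivial for $\sigma=0$, states that for Schwartz functions
\[ \|fg\|_{H^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|J^\sigma f\|_{L^a}\|g\|_{L^b}. \]
We use two cases, extended by density. Let $\delta>d/2$. Iterating the case $(a,b)=(2,\infty)$ gives
\begin{equation}\label{moser}
\|f_1\cdots f_n\|_{H^\delta}\lesssim\sum_{k=1}^n\|f_k\|_{H^\delta}\prod_{\ell\ne k}\|f_\ell\|_{L^\infty}.
\end{equation}
The case $(a,b)=(\infty,2)$ and the Sobolev embedding give
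\begin{equation}\label{tame}
\|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^\delta}\|g\|_{L^2},\qquad0\le s<\delta-\tfrac d2.
\end{equation}
We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{1-\frac d{2\delta}}\|f\|_{H^\delta}^{\frac d{2\delta}}.
\end{equation}

Under \eqref{param}, and also for $d=p=3$ and $\lambda=1$, equation \eqref{NLS} is globally well posed in $H^1$ and preserves higher Sobolev regularity. Conservation of mass and energy bounds $\sup_t\|\psi(t)\|_{H^1}$ in terms of $\|\psi_0\|_{H^1}$; see \cite{Caz}. A pair $(q,r)\in[2,\infty]^2$ is admissible if $\frac2q+\frac dr=\frac d2$ and $(q,r,d)\ne(2,\infty,2)$. For admissible pairs $(q,r)$, $(a,b)$ and $I=[t_0,t_1]$, the Strichartz estimates \cite{Caz,KT} read
\begin{equation}\label{strichartz}
\|\psi\|_{L^q(I;W^{1,r})}\lesssim\|\psi(t_0)\|_{H^1}+\|(i\partial_t+\Delta)\psi\|_{L^{a'}(I;W^{1,b'})}.
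\end{equation}

\subsection{Discrete inequalities}
These are needed only for Theorem \ref{thm:growth}. The Hausdorff--Young and Hölder inequalities give
\begin{equation}\label{sob}
\|g\|_{L^q_h}\lesssim\|\widehat g\|_{L^{q'}(\T_h^d)}\lesssim\|g\|_{H^\sigma_h},\qquad2\le q\le\infty,\quad\sigma>\tfrac d2-\tfrac dq.
\end{equation}
The last lemma is a weak form of the estimates of Hong and Yang \cite{HYs}, whose decay rate goes back to Stefanov and Kevrekidis \cite{SK}. We include the usual argument, which is short in this case.

\begin{lemma}\label{lem:str}
If $d\le2$ and $\sigma>\frac16$, then $\|e^{it\Delta_h}g\|_{L^2([0,1];L^4_h)}\lesssim\|g\|_{H^\sigma_h}$.
\end{lemma}

\begin{proof}
For $K\ge1$, let $P_K$ be the projection onto the frequencies in $\T_h^d\cap[-K,K]^d$. The kernel of $e^{it\Delta_h}P_K$ is a product of $d$ integrals $\frac1{2\pi}\int e^{i\phi(\xi)}\dd\xi$ over $|\xi|\le\min(K,\pi/h)$, with $\phi''(\xi)=-2t\cos(h\xi)$.

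For $\eta>0$, the part of this interval where $|\cos(h\xi)|\le\eta$ has length $O(K\eta)$. This is clear if $\eta\ge\frac12$. If $\eta<\frac12$, that part has length $O(\eta/h)$ and is empty unless $hK\ge\pi/3$. The rest consists of at most three intervals, each contributing $O((\eta|t|)^{-1/2})$ by van der Corput's second derivative test \cite[Chapter VIII]{St}. With $\eta=(K^2|t|)^{-1/3}$, the kernel is therefore $O((K/|t|)^{d/3})$.

By interpolation with $L^2_h$, the operator $e^{it\Delta_h}P_K:L^{4/3}_h\to L^4_h$ has norm $O((K/|t|)^{d/6})$. As $|t|^{-d/6}$ is integrable on $[-1,1]$, the $TT^*$ argument and Young's inequality in time give
\[ \|e^{it\Delta_h}P_Kg\|_{L^2([0,1];L^4_h)}\lesssim K^{d/12}\|g\|_{L^2_h}. \]
Apply this to $P_1g$ and to $(P_K-P_{K/2})g$ for $K=2,4,8,\dots$, whose $L^2_h$ norms are $O(K^{-\sigma}\|g\|_{H^\sigma_h})$. The resulting series converges because $\sigma>d/12$.
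\end{proof}

\end{document}
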